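# Discrimination between states of low rank and states of high rank: the exact worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well $n$ copies of a $d$-dimensional state can show, without error, that its rank exceeds $r$, when the state is $\varepsilon$-far from rank $r$. For every $r\ge2$, every $d>r$, every $n$ and every $\varepsilon\le(1-r/d)/40$, we prove that the hardest state is a depolarized pure state. This gives the exact optimal success probability, previously known only for $n=r+1$. For every $\varepsilon$, we show that the number of copies needed as $r\to\infty$ is asymptotic to $(d-r)(\sqrt d-\sqrt{d-r})^2/\varepsilon$. In unbounded dimension it is $r^2/(4\varepsilon)$, with a Tracy–Widom correction. We also determine the dependence on the failure probability and the cost of measuring only $t$ copies at a time. Finally, we answer a question of Zhang, Wang and Ying on maximum confidence estimation of ranks.

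## I. Introduction

The rank of a quantum state counts the dimensions that it occupies. For one half of a bipartite pure state it is the Schmidt number. Certifying a large rank is therefore a basic step in verifying high-dimensional entanglement.

Zhang, Wang and Ying [1] proved that projecting onto the symmetric subspace is the optimal unambiguous discrimination between pure and mixed states, and they computed its success probability. For higher ranks they proposed counting the rows of a Young diagram, but did not evaluate this measurement.

O'Donnell and Wright [2] proved that row counting is optimal among tests that never reject a state of rank at most $r$. In unbounded dimension they showed that it needs $\Theta(r^2/\varepsilon)$ copies. Their lower bound uses a depolarized pure state, but does not show that this state is the hardest one. The best explicit upper bound we know, for failure probability $\delta$, is Cohen's $\lceil 2(r+1)\max\{2r,8\ln(1/\delta)\}/\varepsilon\rceil$ [3]. Lovitz and Lowe [4] found the exact worst case for $n=r+1$, and asked about tests that measure more than $r+1$ copies at a time. Tests that may err in both directions, for which nearly quadratic lower bounds are now known [5, 6], are not considered here.

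For $r\ge2$, these works do not give the optimal success probability when $n>r+1$, the leading constant in the number of copies, or its dependence on the dimension. We determine all three.

We use the following notation. Let $1\le r<d$ and $M=d-r$. A state with eigenvalues $\alpha_1\ge\dots\ge\alpha_d$ is *$\varepsilon$-far* if $\sum_{i>r}\alpha_i\ge\varepsilon$. This sum is its trace distance from the states of rank at most $r$ [2], and we always assume $0<\varepsilon\le M/d$. The depolarized pure state at distance exactly $\varepsilon$ is

$$\rho_p=(1-p)|\psi\rangle\langle\psi|+p\,\frac Id,\qquad p=\frac{\varepsilon d}{M}.$$

A discrimination is *unambiguous* if it never announces "rank greater than $r$" on a state of rank at most $r$. Its *efficiency* is the least probability of that announcement over all $\varepsilon$-far states. We write $P_n=P_n(r,d,\varepsilon)$ for the largest efficiency possible with $n$ copies. It is nonincreasing in $d$, and $d=\infty$ denotes the limit.

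Joint measurements on both halves of a bipartite pure state do not help in testing its Schmidt number [4, 7]. Our results on $P_n$ therefore apply to that problem too, with $\varepsilon$ the squared trace distance.

Section II expresses the success probability through random words. Section III studies its derivatives with respect to the eigenvalues. Section IV finds the worst case. Section V counts the copies needed, Section VI treats few-copy measurements, and Section VII answers the question of [1].

## II. Optimal Unambiguous Discrimination of Ranks

For a Young diagram $\lambda$ with $n$ cells, let $\ell(\lambda)$ be its number of rows, $f^\lambda$ its number of standard tableaux, and $s_\lambda$ its Schur polynomial. Let $\Pi_\lambda$ be the corresponding central projector of the group algebra $\mathbb C[S_n]$, which acts on $(\mathbb C^d)^{\otimes n}$ by permuting factors. Put

$$\Pi^{(n)}=\sum_{\ell(\lambda)>r}\Pi_\lambda .$$

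The measurement $\{\Pi^{(n)},I-\Pi^{(n)}\}$ is unambiguous, and it is optimal for every state [2]. Indeed, the average of $\sigma^{\otimes n}$ over normalized rank-$r$ projectors $\sigma$ has support projector $I-\Pi^{(n)}$. So every POVM element that never occurs on states of rank at most $r$ is bounded by $\Pi^{(n)}$. Hence

$$P_n=\min_{\rho\ \varepsilon\text{-far}}\operatorname{Tr}(\Pi^{(n)}\rho^{\otimes n}).$$

We need two known facts, both found in [8].

**(A)** For a state with spectrum $\alpha$, we have $\operatorname{Tr}(\Pi_\lambda\rho^{\otimes n})=f^\lambda s_\lambda(\alpha)$. This is the law of the Robinson–Schensted shape of a word of $n$ independent letters drawn from $\alpha$. Call a word *successful* if it has a strictly increasing subsequence of length $r+1$. By Schensted's theorem and reversal of the word, $R_n(\alpha)=\operatorname{Tr}(\Pi^{(n)}\rho^{\otimes n})$ is the probability that the word is successful. It does not depend on how the alphabet is ordered.

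**(B)** If $\beta$ majorizes $\alpha$, the two random shapes can be coupled so that the one from $\beta$ dominates the one from $\alpha$. In particular, $R_n(\beta)\le R_n(\alpha)$.

We extend $R_n$ to nonnegative weights of total $|\alpha|\le1$, by letting each symbol be a blank with probability $1-|\alpha|$. Blanks are ignored.

Let $W_K(m)$ be the length of the longest weakly increasing subsequence of a uniform word of length $m$ on $K$ letters. Let $L(m)$ be the same length for a uniform permutation. Then $W_K(m)\to L(m)$ in law as $K\to\infty$. Breaking ties at random shows that $W_K(m)$ is stochastically at least $L(m)$. Finally, $Z_n$ denotes an independent binomial variable with parameters $n$ and $\varepsilon$.

The next identity uses only patience sorting [9], and we claim no novelty for it. See [10] for related connections between strict and weak subsequences.

**Lemma 1.** Let each of $j+K$ letters have probability $\varepsilon/K$, with the remaining probability on blanks. A word of length $n$ then has a strictly increasing subsequence of length $j+1$ with probability $\Pr[W_K(Z_n)\ge j+1]$.

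*Proof.* Read the word from the left. For $1\le i\le j+1$, let $t_i$ be the least final letter of a strictly increasing subsequence of length $i$ seen so far, or $\infty$ if there is none. Put $t_0=0$ and $m_i=\min(t_i-i+1,K+1)$. A letter $a$ replaces $t_i$ when $t_{i-1}<a<t_i$. So $m_i$ drops to $m$ exactly when $m_{i-1}\le m<m_i$ and the letter $m+i-1$ arrives. Each such move has probability $\varepsilon/K$.

Now take a word with blanks and $K$ letters of probability $\varepsilon/K$. Let $m_i'$ be the least final letter of a weakly increasing subsequence of length $i$, or $K+1$ if there is none, and put $m_0'=1$. Then $m_i'$ drops to $m$ exactly when $m'_{i-1}\le m<m'_i$ and the letter $m$ arrives.

The two Markov chains have the same law. The two events in the lemma are $m_{j+1}\le K$ and $m'_{j+1}\le K$. $\square$

## III. Variation of the Success Probability

Let $\rho=\operatorname{diag}(\alpha)$, not necessarily normalized, and let $E_i=|i\rangle\langle i|$. By (A), $T_k=\operatorname{Tr}(\Pi^{(k)}\rho^{\otimes k})$ is the total weight of the successful words of length $k$ without blanks. Differentiating $R_n=\sum_k\binom nk(1-|\alpha|)^{n-k}T_k$ gives

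$$\frac{\partial R_n}{\partial\alpha_i}=\sum_{k=r+1}^n\binom nk(1-|\alpha|)^{n-k}g_i^{(k)},\tag{1}$$

where

$$g_i^{(k)}=\frac{\partial T_k}{\partial\alpha_i}-kT_{k-1}=k\operatorname{Tr}\big[Q(\rho^{\otimes(k-1)}\otimes E_i)\big],\qquad Q=\Pi^{(k)}-\Pi^{(k-1)} .$$

In this section we fix $k\ge r+1$ and drop the superscript.

We use the Jucys–Murphy elements $X_k=\sum_{j<k}(j\,k)$ [11]. For diagrams $\lambda$ and $\mu$ with $k$ and $k-1$ cells, $\Pi_\lambda\Pi_\mu$ vanishes unless $\mu\subset\lambda$. On its range, $X_k$ equals the content of the added cell, that is, its column index minus its row index. Thus $Q$ is the projector on which the last cell opens row $r+1$. In particular,

$$QX_k=-rQ,\qquad g_i\ge0.\tag{2}$$

**Lemma 2.** There are a number $g_*\ge0$ and a positive element $B\in\mathbb C[S_{k-1}]$ such that

$$g_i=g_*-\alpha_i\varphi_i,\qquad \sum_i\alpha_i\varphi_i=rg_*,$$

where

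$$\varphi_i=k(k-1)\operatorname{Tr}\big[B(\rho^{\otimes(k-2)}\otimes E_i)\big]\ge0.$$

*Proof.* Let $\mathcal E:\mathbb C[S_k]\to\mathbb C[S_{k-1}]$ delete all permutations that move $k$. This map commutes with left and right multiplication by $\mathbb C[S_{k-1}]$. It preserves positivity, since it is a compression in the regular representation. Decomposing into cosets gives

$$Q=A-\sum_{j<k}B_j\,(j\,k),\qquad A=\mathcal E(Q),\qquad B_j=-\mathcal E\big(Q\,(j\,k)\big).$$

As $Q$ is a projector commuting with $S_{k-1}$, the element $A$ is positive and central, and $\sigma B_j\sigma^{-1}=B_{\sigma(j)}$ for $\sigma\in S_{k-1}$. By (2), $\sum_jB_j=rA$.

Put $B=B_{k-1}$ and $\tau=(k-1\ \,k)$. Multiply the relation $X_k\tau=\tau X_{k-1}+1$ on the left by $Q$ and apply $\mathcal E$. This gives

$$B(r+X_{k-1})=A.$$

Since $\Pi^{(k-1)}Q=0$, the element $B$ vanishes in every irreducible representation with more than $r$ rows. In the others, $r+X_{k-1}\ge1$, so $B=A(r+X_{k-1})^{-1}\ge0$.

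The partial trace of $(j\,k)(I\otimes E_i)$ over the last factor is $E_i^{(j)}$, the operator $E_i$ on factor $j$. With $g_*=k\operatorname{Tr}(A\rho^{\otimes(k-1)})$, we obtain

$$g_*-g_i=k\sum_{j<k}\operatorname{Tr}\big(B_jE_i^{(j)}\rho^{\otimes(k-1)}\big).$$

The $k-1$ terms are equal, so the right side is $\alpha_i\varphi_i$. Summing it over $i$ and using $\sum_jB_j=rA$ gives $rg_*$. $\square$

The next lemma bounds $\varphi$ for a frequent letter in terms of a rarer one. Let $C_i=\sum_{j\le k-2}E_i^{(j)}$ count the letter $i$ in the first $k-2$ factors.

**Lemma 3.** If $\alpha_i\ge\alpha_j$, then

$$\varphi_i\le k(k-1)\operatorname{Tr}\big[B\big((1+C_i)\rho^{\otimes(k-2)}\otimes E_j\big)\big].$$

*Proof.* The case $i=j$ is clear. Otherwise let $U(2)$ act on $\mathbb C^2=\operatorname{span}\{|i\rangle,|j\rangle\}$. In the first $k-2$ factors, fix the positions and values of all other letters. Split the remaining tensor power of $\mathbb C^2$ into orthogonal irreducible subspaces. Both traces are sums over these subspaces $V$, so it suffices to treat one.

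The space $V$ has an orthonormal weight basis $v_0,\dots,v_q$ with

$$\rho^{\otimes(k-2)}v_c=\omega_cv_c,\qquad \omega_c=\omega\,\alpha_i^{c}\alpha_j^{q-c},\qquad C_iv_c=(a+c)v_c,$$

for some $\omega,a\ge0$. The operator $B$ is positive and commutes with $U(2)$. Its compression to $V\otimes\mathbb C^2$ is therefore a nonnegative combination of the projectors $J_\pm$ onto spin $(q\pm1)/2$. The Clebsch–Gordan coefficients give

$$\langle v_c,i|J_+|v_c,i\rangle=\frac{c+1}{q+1},\qquad \langle v_c,j|J_+|v_c,j\rangle=\frac{q-c+1}{q+1},$$

and $J_-=1-J_+$.

For $J_+$, the inequality holds term by term, since $c+1\le(1+a+c)(q-c+1)$. For $J_-$, it follows from $\sum_c\omega_c(q-c)\le\sum_c\omega_c\,c$, which holds because $\omega_c$ is nondecreasing in $c$. $\square$

We also need to know that $g$ is small for a dominant letter.

**Lemma 4.** Suppose that one letter has weight $b$ and the others have total weight $s<b$. Writing $g_b$ for the value of $g$ at that letter,

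$$k(b-s)g_b\le\sum_i\alpha_ig_i .$$

*Proof.* Make that letter the top letter of the alphabet. Consider unsuccessful words of length $k-1$. Let $w_j$ be the total weight of those in which the other letters first complete a strictly increasing subsequence of length $r$ at position $j$.

Inserting the top letter makes such a word successful in exactly $k-j$ of the $k$ possible places. It makes no other unsuccessful word successful. Therefore

$$g_b=\sum_{j\le k-1}(k-j)w_j .$$

If $j<k-1$, a word counted by $w_j$ cannot end in the top letter. Delete its last letter and put a top letter in front. The new word is counted by $w_{j+1}$, and together with the deleted letter it determines the old word. Hence $w_j\le(s/b)w_{j+1}$, and

$$g_b=\sum_{l\ge0}\ \sum_{j\le k-1-l}w_j\le\frac b{b-s}\sum_jw_j .$$

By Euler's identity, $\sum_i\alpha_ig_i=k(T_k-|\alpha|T_{k-1})$. The difference in parentheses is the weight of the words that become successful at their $k$th letter. Appending the top letter shows that it is at least $b\sum_jw_j$. $\square$

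## IV. Least Favourable States

For $1\le K\le M$, a *$K$-vector* is a weight vector of total at most $1$ of the form

$$(b,\underbrace{x,\dots,x}_{r+K-2},y),\qquad 0\le y\le x\le\min(b,\varepsilon),\qquad (K-1)x+y=\varepsilon .$$

Its weights other than $b$ sum to

$$s=\varepsilon+(r-1)x\le r\varepsilon .$$

We call it *balanced* if $x=y=\varepsilon/K$. For $K<M$, appending a zero to a balanced $K$-vector gives a $(K+1)$-vector. The spectrum of $\rho_p$ is the balanced $M$-vector of total $1$.

Every $\varepsilon$-far spectrum is majorized by some $K$-vector of total $1$. To see this, first move weight from the smallest eigenvalues to the largest, until $\sum_{i>r}\alpha_i=\varepsilon$. Put $x=\alpha_{r+1}\in[\varepsilon/M,\varepsilon]$. Move the excess $\alpha_i-x$, for $2\le i\le r$, to $\alpha_1$. Then regroup the last $M$ weights into pieces of size $x$ and a remainder, so that $K=\lceil\varepsilon/x\rceil$.

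By (B), it suffices to minimize $R_n$ over these vectors. Majorization does not settle this last step, because raising $x$ concentrates the small weights but lowers $b$. We compare them along paths on which blanks are allowed.

**Lemma 5.** Let $\alpha$ be a $K$-vector and let $U=x-\varepsilon/K$.

(i) $R_n(\alpha)\ge R_n(\beta)$, where $\beta$ is the balanced $K$-vector with first weight $b-U$.

(ii) If $r\ge2$ and $b-s\ge15\varepsilon/2$, the same holds with first weight $b+(r-1)U$. In that case $|\beta|=|\alpha|$.

*Proof.* We may assume $U>0$. Take $\kappa=0$ for (i) and $\kappa=1$ for (ii). For $0\le u\le U$, put

$$x(u)=x-u,\qquad y(u)=y+(K-1)u,\qquad b(u)=b-u+\kappa ru^2/U .$$

The total weight is $|\alpha|-ru+\kappa ru^2/U\le|\alpha|$. So this is a path of $K$-vectors from $\alpha$ to $\beta$. Since $y(u)$ is affine, with $y(0)\ge0$ and $y(U)=\varepsilon/K$, we have $Ky(u)\ge\varepsilon u/U$.

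Label each $g_i$ and $\varphi_i$ by the weight of its letter. There are $r+K$ letters, so Lemma 2 gives

$$g_b+(r+K-2)g_x+g_y=Kg_* .\tag{3}$$

By (1), $dR_n/du$ is a nonnegative combination, over $k$, of the quantities

$$\begin{aligned}\Big(\frac{2\kappa ru}U-1\Big)g_b-(r+K-2)g_x+(K-1)g_y&=\frac{2\kappa ru}Ug_b-Ky(u)\varphi_y\\&\le\frac uU\,(2\kappa rg_b-\varepsilon\varphi_y).\end{aligned}$$

For $\kappa=0$ these are nonpositive, which proves (i).

For (ii), note that $b-s$ does not decrease along the path. It therefore suffices to prove

$$2rg_b\le\varepsilon\varphi_y\tag{4}$$

for every $k\ge r+1$ and every $K$-vector with $b-s\ge15\varepsilon/2$.

Let $\sum'$ run over all letters except the first. We have $b\varphi_b\le g_*$ by (2), and $\sum'\alpha_iC_i\le(k-2)x$. Lemmas 2 and 3 thus give

$$(r-1)g_*\le{\sum}'\alpha_i\varphi_i\le\big(s+(k-2)x\big)\varphi_y\le(r+k-2)\varepsilon\varphi_y .$$

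By (3),

$${\sum}'\alpha_ig_i\le Kxg_*-(x-y)g_y=\varepsilon g_*+(x-y)y\,\varphi_y .$$

Now use $(x-y)y\le\varepsilon^2/4$ and $2\le r\le k-1$. The last two displays yield

$$2r{\sum}'\alpha_ig_i\le\Big(2r+\frac{2r(k-1)}{r-1}+\frac r2\Big)\varepsilon^2\varphi_y\le\frac{13}2(k-1)\varepsilon^2\varphi_y .$$

On the other hand, Lemma 4 and $s\le(k-1)\varepsilon$ give

$${\sum}'\alpha_ig_i\ge\big((k-1)(b-s)-s\big)g_b\ge\frac{13}2(k-1)\varepsilon g_b .$$

Together these prove (4). $\square$

Part (i) already determines the efficiency to within one step of an increasing subsequence, for every $\varepsilon$.

**Theorem 1.** For all $1\le r<d$, $n\ge1$ and $0<\varepsilon\le1-r/d$,

$$\Pr[W_M(Z_n)\ge r+1]\ \le\ P_n\ \le\ \Pr[W_M(Z_{n-1})\ge r].$$

For $d=\infty$, the same holds with $L$ in place of $W_M$.

*Proof.* Let $\alpha$ be a $K$-vector and let $K\le K'\le M$. Apply Lemma 5(i), append a zero, and repeat until a balanced $K'$-vector is reached. Then lower its first weight to $\varepsilon/K'$, which does not increase $R_n$, by (1) and (2). Lemma 1 with $j=r$ gives

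$$R_n(\alpha)\ge\Pr[W_{K'}(Z_n)\ge r+1].\tag{5}$$

The choice $K'=M$ proves the lower bound.

For $\rho_p$, assign the largest eigenvalue to the top letter. Success requires a strictly increasing subsequence of length $r$ made of the other $r-1+M$ letters, within the first $n-1$ positions. If there is one, a top letter in position $n$ gives success. By Lemma 1 with $j=r-1$,

$$(1-p)\Pr[W_M(Z_{n-1})\ge r]\le\operatorname{Tr}(\Pi^{(n)}\rho_p^{\otimes n})\le\Pr[W_M(Z_{n-1})\ge r].\tag{6}$$

This proves the upper bound. The case $d=\infty$ follows by taking limits. $\square$

The main result is the following.

**Theorem 2.** Let $2\le r<d$ and $0<\varepsilon\le(1-r/d)/40$. For every $n$, the state $\rho_p$ minimizes the success probability among all $\varepsilon$-far states. That is,

$$P_n=\sum_{\lambda\vdash n,\ \ell(\lambda)>r}f^\lambda\,s_\lambda\Big(1-p+\frac pd,\frac pd,\dots,\frac pd\Big).$$

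*Proof.* We have $\varepsilon\le p\le1/40$. Assume $n\ge r+1$, since otherwise both sides vanish. Let $\alpha$ be a $K$-vector of total $1$.

First suppose $s\le2/5$. Then $b-s=1-2s\ge1/5\ge15\varepsilon/2$. Apply Lemma 5(ii), append a zero, and repeat. The hypothesis persists, because $b-s$ never decreases. We end at the spectrum of $\rho_p$ without increasing $R_n$.

Now suppose $s>2/5$. From $s\le r\varepsilon$ and $(r-1)x=s-\varepsilon$, we get

$$r\ge17,\qquad rx>3/8 .$$

Put $F(m)=\Pr[W_K(m)\ge r+1]$ and $G(m)=\Pr[W_M(m)\ge r]$. We claim that, for all $m\ge r+1$,

$$F(m)\ge G(m)+\mathbf 1_{\{m=r+1\}}\,G(r)/\varepsilon .\tag{7}$$

If $m>rK+1$, some letter occurs more than $r$ times, so $F(m)=1$ and (7) holds.

Let $m\le rK+1$. The event that a fixed letter occurs exactly $r+1$ times gives

$$F(m)\ge\binom m{r+1}K^{-r-1}\Big(1-\frac1K\Big)^{m-r-1}\ge\binom m{r+1}\frac{(x/\varepsilon)^{r+1}}{2\cdot4^r}.$$

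For $K\ge2$, the last step uses $1/K\ge(1-1/K)x/\varepsilon$ and $(1-1/K)^{rK+1}\ge4^{-r}/2$. For $K=1$ we have $m=r+1$, $x=\varepsilon$ and $F(m)=1$, so the final bound also holds.

A union bound gives

$$G(m)\le\binom mr\binom{M+r-1}rM^{-r}\le\binom mr\frac{(p/\varepsilon)^r}{r!}.$$

Since $\binom mr\le(r+1)\binom m{r+1}$ and $r!\ge(r/e)^r$, claim (7) follows if

$$\Big(\frac{rx}{4ep}\Big)^r\ge\frac{2\big((r+1)\varepsilon+1\big)}x .$$

The left side is at least $(15/(4e))^r>1.37^r$. The right side is at most $2r(r+41)/15$. At $r=17$, the first bound exceeds $200$ and the second is below $132$. For each further unit of $r$, the second grows by a factor less than $1.08$. This proves (7).

The function $G(m)\mathbf 1_{\{m>r\}}$ is nondecreasing, and

$$\Pr[Z_{n-1}=r]=\frac{r+1}{n\varepsilon}\Pr[Z_n=r+1]\le\frac1\varepsilon\Pr[Z_n=r+1].$$

Hence (7) gives $\mathbb E\,G(Z_{n-1})\le\mathbb E\,F(Z_n)$. By (6), the left side is at least $\operatorname{Tr}(\Pi^{(n)}\rho_p^{\otimes n})$. By (5) with $K'=K$, the right side is at most $R_n(\alpha)$. $\square$

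By (6), the upper bound of Theorem 1 has relative error at most $p$ in this range, however small $P_n$ is.

Neither hypothesis of Theorem 2 can be dropped. For $r=1$ and $\varepsilon\le1/2$, fact (B) shows that the hardest spectrum is $(1-\varepsilon,\varepsilon)$. The pure-versus-mixed problem of [1] is thus exceptional: its hardest state has the least possible rank, while for $r\ge2$ the state in Theorem 2 has full rank.

For the restriction on $\varepsilon$, take $r=2$ and $n=3$. The spectrum $(1-2\varepsilon,\varepsilon,\varepsilon)$ succeeds with probability $\varepsilon^2(1-2\varepsilon)$. As $d\to\infty$, the state $\rho_p$ succeeds with probability $\varepsilon^2/2-\varepsilon^3/3$. The first value is smaller for $3/10<\varepsilon\le1/3$. So $1/40$ cannot be replaced by any constant above $3/10$.

## V. Estimating the Number of Copies

Let $N$ be the least $n$ with $P_n\ge1-\delta$. We use three published results.

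- $\mathbb E\,W_M(m)\le m/M+2\sqrt m$ for all $m$ and $M$, and hence $\mathbb E\,L(m)\le2\sqrt m$ [8, Sec. 5.1.1].
- The variable $(L(m)-2\sqrt m)/m^{1/6}$ converges in law to the GUE Tracy–Widom distribution [12]. Its distribution function $F_2$ is continuous and strictly increasing.
- If $m\to\infty$ and $\sqrt m/M\to c\in(0,\infty)$, then $W_M(m)/\sqrt m\to2+c$ in probability [13, Theorem 1.7].

**Theorem 3.**

(i) For $\varepsilon\le1/2$ and $\delta\le1/3$, with absolute implied constants,

$$N=\Theta\Big(\frac{r\min(r,d-r)+\ln(1/\delta)}\varepsilon\Big).$$

(ii) Fix $\delta\in(0,1)$ and let $r\to\infty$. Uniformly in $d>r$ and in $\varepsilon$,

$$N=(1+o(1))\,\frac{(d-r)\big(\sqrt d-\sqrt{d-r}\big)^2}\varepsilon .$$

(iii) For $d=\infty$, in the same limit,

$$N=\frac1\varepsilon\Big[\frac{r^2}4-F_2^{-1}(\delta)\Big(\frac r2\Big)^{4/3}+o(r^{4/3})\Big].$$

*Proof.* (i) Put $m_0=r\min(r,M)$. If $M\le r$, then $W_M(m)>r$ whenever $m>m_0$. If $M>r$, compare with $L(m)$. A permutation with no increasing subsequence longer than $r$ is a union of $r$ decreasing subsequences. It is determined by the corresponding colourings of its positions and its values. So, for $m\ge6r^2$,

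$$\Pr[L(m)\le r]\le r^{2m}/m!\le2^{-m}.$$

In both cases, $\Pr[W_M(m)\le r]\le2^{6m_0-m}$ for all $m$. Theorem 1 gives

$$1-P_n\le2^{6m_0}\,\mathbb E\,2^{-Z_n}\le2^{6m_0}e^{-n\varepsilon/2},$$

which proves the upper bound.

Conversely, Theorem 1 gives $1-P_n\ge\Pr[Z_{n-1}=0]\ge4^{-n\varepsilon}$. With the inequalities of Markov and Jensen, it also gives $rP_n\le n\varepsilon/M+2\sqrt{n\varepsilon}$. Thus $P_n\ge1-\delta$ forces both $n\varepsilon\ge\log_4(1/\delta)$ and $n\varepsilon\ge m_0/36$.

(ii) Put $h_M(m)=m/M+2\sqrt m$. We first show that $W_M(m)/h_M(m)\to1$ in probability as $m\to\infty$, uniformly in $M$. The ratio has mean at most $1$, so a lower bound of $1-o(1)$ in probability suffices.

Pass to a subsequence with $\sqrt m/M\to c\in[0,\infty]$. For $c=0$, compare with $L(m)$. For $c=\infty$, use $W_M(m)\ge m/M$. The remaining case is the third result above.

The solution of $h_M(m_*)=r$ is

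$$m_*=M(\sqrt d-\sqrt M)^2,$$

and it tends to infinity with $r$. For $0<\eta<1$, we have $h_M((1+\eta)m_*)\ge r\sqrt{1+\eta}$ and $h_M((1-\eta)m_*)\le r\sqrt{1-\eta}$. Also, $Z_n/(n\varepsilon)\to1$ in probability when $n\varepsilon\to\infty$. So both bounds of Theorem 1 tend to $1$ when $n\varepsilon\sim(1+\eta)m_*$, and both tend to $0$ when $n\varepsilon\sim(1-\eta)m_*$. Since $P_n$ is nondecreasing in $n$, this proves (ii).

(iii) Fix a real $z$ and let $n\varepsilon=r^2/4-z(r/2)^{4/3}+O(1)$. The fluctuations of $Z_n$ and $Z_{n-1}$ are $O(r)=o(r^{4/3})$. For $m=n\varepsilon+o(r^{4/3})$, both $r$ and $r+1$ equal $2\sqrt m+(z+o(1))m^{1/6}$. Both bounds of Theorem 1 therefore tend to $1-F_2(z)$. Taking $z$ on either side of $F_2^{-1}(\delta)$ completes the proof. $\square$

The leading term $r^2/(4\varepsilon)$ is sixteen times smaller than the bound of [3]. Part (i) also removes the factor $r$ in front of $\ln(1/\delta)$ in that bound. When $d=r+1$, only $(1+o(1))\,r/\varepsilon$ copies are needed.

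## VI. Discrimination with Few-Copy Measurements

Consider a protocol with $J$ rounds. Each round measures $t\ge r+1$ fresh copies with a finite POVM, which may depend on earlier outcomes. No quantum system is kept between rounds. Part (i) below is the mixed-state form of the observation of Lovitz and Lowe [4] that adaptivity does not help. The new information is the value of $P_t$.

**Theorem 4.**

(i) The best efficiency of an unambiguous protocol of this kind is $1-(1-P_t)^J$. The number of copies needed is therefore

$$N_t=t\,\Big\lceil\frac{\ln\delta}{\ln(1-P_t)}\Big\rceil,$$

with $P_t$ given exactly by Theorem 2 in its range.

(ii) Let $d=\infty$, $r\ge2$ and $\varepsilon<1/40$. If $\theta=(t-r-1)\varepsilon\le r^2/256$, then

$$\frac{e^{-8\theta/r}}5\binom{t-1}r\frac{\varepsilon^r}{r!}\ \le\ P_t\ \le\ \binom{t-1}r\frac{\varepsilon^r}{r!}.$$

*Proof.* (i) Repeating the optimal $t$-copy measurement attains the stated value.

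Conversely, take a record of outcomes on which the protocol announces a rank above $r$. Let $D_1,\dots,D_J$ be its POVM elements. Then $\prod_j\operatorname{Tr}[D_j(YY^\dagger)^{\otimes t}]=0$ for every $d\times r$ matrix $Y$. The factors are polynomials in the real and imaginary parts of $Y$, so one of them vanishes identically.

In any round, the POVM elements whose polynomials vanish identically sum to at most $\Pi^{(t)}$. On a least favourable state, one of them occurs with conditional probability at most $P_t$. This proves (i).

(ii) Theorem 2 and (6), in the limit $d\to\infty$, give

$$(1-\varepsilon)\Pr[L(Z_{t-1})\ge r]\le P_t\le\Pr[L(Z_{t-1})\ge r].$$

A union bound gives the upper estimate.

For the lower estimate, let $\lambda=(r,\nu)$ have $m$ cells, and let $\nu'_j$ be the column lengths of $\nu$. The hook length formula gives

$$\frac{(f^\lambda)^2}{m!}=\frac1{r!}\binom mr\frac{(f^\nu)^2}{(m-r)!}\prod_{j=1}^r\Big(1+\frac{\nu'_j}{r-j+1}\Big)^{-2}.$$

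If $\nu_1\le r/2$, the product is at least $e^{-4|\nu|/r}$. Sum over such $\nu$ and average over $m=Z_{t-1}$ to obtain

$$\Pr[L(Z_{t-1})\ge r]\ge\binom{t-1}r\frac{\varepsilon^r}{r!}\ \mathbb E\big[e^{-4|\nu|/r}\,\mathbf 1_{\{\nu_1\le r/2\}}\big].$$

Here $\nu$ is the shape of a uniform permutation of size $Z_{t-1-r}$. So $\mathbb E|\nu|=\theta$ and $\mathbb E\nu_1\le2\sqrt\theta\le r/8$. By Markov's inequality, both $|\nu|\le2\theta$ and $\nu_1\le r/2$ hold with probability at least $1/4$. Finally, $(1-\varepsilon)/4\ge1/5$. $\square$

Under the hypotheses of (ii), Markov's inequality also gives $P_t\le2\sqrt{\theta+r\varepsilon}/r<1/2$. If moreover $\theta\le r$ and $\delta\le1/3$, then

$$N_t=\Theta\left(\frac{t\,r!\,\ln(1/\delta)}{\binom{t-1}r\varepsilon^r}\right)$$

with absolute constants. At $t=r+1$ and constant $\delta$, this recovers the bound $\Theta((r+1)!/\varepsilon^r)$ of [4].

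For larger $t$, we use the upper tail of $L$ [14]. For fixed $c>2$,

$$\ln\Pr[L(m)\ge c\sqrt m]=-\big(2c\operatorname{arccosh}(c/2)-2\sqrt{c^2-4}+o(1)\big)\sqrt m .$$

Let $d=\infty$, $r\to\infty$ and $t\varepsilon\sim\gamma^2r^2/4$, with fixed $0<\gamma<1$. The variables $Z_t$ and $Z_{t-1}$ miss their means by a fixed fraction only with probability $e^{-\Omega(r^2)}$. Theorem 1 with $c=2/\gamma$ then gives

$$\ln P_t=-2r\Big(\operatorname{arccosh}\frac1\gamma-\sqrt{1-\gamma^2}\Big)+o(r).$$

So measurements that fall short of $r^2/(4\varepsilon)$ copies by any fixed fraction need exponentially many rounds.

## VII. Maximum Confidence Estimation of Ranks

Given a prior, the *confidence* of the answer "rank $i$" is the conditional probability that this answer is correct. For unitarily invariant priors, Ref. [1] showed that the symmetric projection maximizes the confidence of both answers, "pure" and "mixed". It asked whether row counting does the same for all ranks. It does not, even for a standard family of priors.

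**Theorem 5.** Choose a rank $j\in\{1,\dots,d\}$ with probability $\pi_j>0$. Let $\rho$ be the marginal on $\mathbb C^d$ of a Haar-random pure state of $\mathbb C^d\otimes\mathbb C^j$. If $2\le i\le\min(d-1,n-2)$, row counting does not maximize the confidence of "rank $i$".

*Proof.* Write $(a)_n=a(a+1)\cdots(a+n-1)$, and let $c(\square)$ be the content of a cell. Take the partial trace of the normalized symmetric projector and apply Jucys' identity $\sum_\sigma j^{\mathrm{cycles}(\sigma)}\sigma=\prod_{k\le n}(j+X_k)$. This gives

$$\mathbb E[\rho^{\otimes n}\mid j]=\frac1{(jd)_n}\sum_\lambda\ \prod_{\square\in\lambda}\big(j+c(\square)\big)\ \Pi_\lambda .$$

After observing a diagram $\lambda$ with $i$ rows, the probability of rank $i$ is therefore

$$\Big[1+\sum_{j>i}\frac{\pi_j\,(id)_n}{\pi_i\,(jd)_n}\prod_{\square\in\lambda}\frac{j+c(\square)}{i+c(\square)}\Big]^{-1}.$$

Each ratio $(j+c)/(i+c)$ strictly decreases with $c$.

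All diagrams with $i$ rows share their first column. List the other cells row by row. The $l$th cell has content at most $l$, with equality for every $l$ only in the hook $(n-i+1,1^{i-1})$. So the hook has strictly the largest confidence among these diagrams.

Since $2\le i\le n-2$, another diagram with $i$ rows occurs with positive probability. Row counting averages over all of them. Answering "rank $i$" only on the hook, and giving a different answer on every other diagram, yields a strictly higher confidence. $\square$

## VIII. Conclusion

For rank thresholds $r\ge2$, a depolarized pure state is the hardest state to certify unambiguously. This holds in every dimension and for every number of copies, provided the distance is at most $1/40$ of its largest possible value. The best constant in this condition lies between $1/40$ and $3/10$, and we have not determined it.

For all distances, Theorem 1 bounds the efficiency closely enough to give the leading term of the number of copies in every dimension, and the second term in unbounded dimension. The same results describe the certification of Schmidt numbers and the cost of measuring few copies at a time. Row counting is optimal for all of these unambiguous tasks, but in general it is not a maximum confidence estimator of the rank.

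## References

[1] C. Zhang, G. Wang and M. Ying, *Discrimination between pure states and mixed states*, arXiv:quant-ph/0611122.

[2] R. O'Donnell and J. Wright, *Quantum spectrum testing*, arXiv:1501.05028.

[3] O. I. Cohen, *Learning the topology of tree tensor networks with optimal copy complexity*, arXiv:2611.38807, Lemma 2.5.

[4] B. Lovitz and A. Lowe, *Nearly tight bounds for testing tree tensor network states*, arXiv:2410.21417.

[5] M. Fanizza, R. O'Donnell and C. Wadhwa, *Spectrum estimation is almost as hard as tomography*, arXiv:2607.29680.

[6] Q. Wang, *A unified complexity framework for quantum property testing*, arXiv:2608.02600.

[7] K. Chen, Q. Wang and Z. Zhang, *Local test for unitarily invariant properties of bipartite quantum states*, arXiv:2404.04599.

[8] R. O'Donnell and J. Wright, *Efficient quantum tomography*, arXiv:1508.01907.

[9] D. Aldous and P. Diaconis, Bull. Amer. Math. Soc. **36**, 413 (1999).

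[10] C. A. Tracy and H. Widom, *On the distributions of the lengths of the longest monotone subsequences in random words*, arXiv:math/9904042.

[11] A. Okounkov and A. Vershik, Selecta Math. (N.S.) **2**, 581 (1996); A.-A. A. Jucys, Rep. Math. Phys. **5**, 107 (1974).

[12] J. Baik, P. Deift and K. Johansson, J. Amer. Math. Soc. **12**, 1119 (1999).

[13] K. Johansson, Ann. of Math. **153**, 259 (2001).

[14] T. Seppäläinen, Probab. Theory Related Fields **112**, 221 (1998); J.-D. Deuschel and O. Zeitouni, Combin. Probab. Comput. **8**, 247 (1999).
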